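\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\Hi}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}

\title[Quasi-nilpotent preservers and cyclic shifts]
{Linear maps preserving quasi-nilpotent operators: a short proof by cyclic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach space, linear preserver, quasi-nilpotent operator, rank-one operator, cyclic shift}

\begin{document}

\begin{abstract}
Bourhim, Fo\v sner and Mbekhta proved that a surjective linear map $\Phi:\B(X)\to\B(Y)$ preserving quasi-nilpotent operators in both directions is given, on the span of the nilpotent operators, by $T\mapsto cATA^{-1}$ or by $T\mapsto cBT^*B^{-1}$. We give a short, self-contained proof. It also shows that the formula holds on the span of all quasi-nilpotent operators, and so yields a necessary and sufficient condition on arbitrary infinite-dimensional complex Banach spaces.
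\end{abstract}

\maketitle

\section{Introduction}

In what follows, $X$ and $Y$ are complex Banach spaces of infinite dimension. We write $\B(X,Y)$ for the bounded operators from $X$ to $Y$, $\B(X)$ for the algebra $\B(X,X)$, $\one$ for its unit, and $T^*\in\B(X^*)$ for the adjoint of $T\in\B(X)$. The nilpotent operators span a subspace of $\B(X)$ denoted by $\B_0(X)$.

Kaplansky's question on invertibility preservers \cite{K} led to the description of the linear surjections of $\B(X)$ that preserve the spectrum, by Jafarian and Sourour \cite{JS}, and of those that preserve the spectral radius, by Bre\v sar and \v Semrl \cite{BS}. \v Semrl \cite{S} treated the maps on $\B_0(X)$ that preserve nilpotency. The corresponding problem for quasi-nilpotency was solved only recently.

\begin{thm}[Bourhim--Fo\v sner--Mbekhta \cite{BFM}]\label{BFM}
Let $\Phi:\B(X)\to\B(Y)$ be a linear surjection such that $\Phi(T)$ is quasi-nilpotent exactly when $T$ is. Then $\Phi(\B_0(X))=\B_0(Y)$, and there is a scalar $c\ne0$ for which one of the following holds for all $T\in\B_0(X)$:
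\begin{align}
\Phi(T)&=cATA^{-1}, &&\text{with a fixed bijection }A\in\B(X,Y),\label{f1}\\
\Phi(T)&=cBT^*B^{-1}, &&\text{with a fixed bijection }B\in\B(X^*,Y).\label{f2}
\end{align}
In case \eqref{f2}, $X$ and $Y$ are reflexive.
\end{thm}

Aznay and Chabbabi \cite{AC} have since treated semisimple Banach algebras that are spanned by their nilpotents, which includes the Hilbert space case. Their considerably longer argument uses irreducible representations, subharmonicity, and a structure theorem for maps satisfying $[\Phi(a^2),\Phi(a)]=0$.

The aim of this note is a simpler proof of Theorem \ref{BFM}. We keep the plan of \cite{BFM}, which is to recognize a rank-one operator $R$ by counting the quasi-nilpotent operators on the lines $K+\C R$, first to bound the rank by two and then to bring it down to one. The use of Picard's theorem for this purpose, and the idea of conjugating $R$ by means of roots of unity, also come from that paper. The simplification has two sources.

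First, the test operators in \cite{BFM} are nilpotent, so one has to compute both that they are nilpotent and that the line leaves the set of quasi-nilpotent operators somewhere. We take for $K$ a cyclic shift, which is visibly \emph{not} quasi-nilpotent, and read off the quasi-nilpotent points of the line from a matrix. The resulting Proposition \ref{cycle} does the work of \cite[Propositions 3.5 and 3.6, Lemma 3.7]{BFM}.

Second, we pass from finite-rank operators to general ones by observing that conjugation by a finite-rank perturbation of $\one$ changes an operator only by a finite-rank operator of trace zero. One short lemma then replaces \cite[Lemma 3.2, Steps 5 and 6]{BFM}, and it applies to all quasi-nilpotent operators, nilpotent or not.

No preserver theorem is assumed. In particular, we include a proof of the known description of maps preserving rank-one nilpotents, which \cite{BFM} quotes.

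\section{Main result}

Let $\Q(X)$ be the set of quasi-nilpotent operators on $X$, that is, of operators with spectrum $\{0\}$, and let $\B_q(X)$ be its linear span. Thus $\B_0(X)\subseteq\B_q(X)$. A linear map $\Phi:\B(X)\to\B(Y)$ is said to \emph{preserve quasi-nilpotent operators} if
\[
T\in\Q(X)\iff\Phi(T)\in\Q(Y),\qquad(T\in\B(X)).
\]
We prove Theorem \ref{BFM} in the following sharper form.

\begin{thm}\label{main}
A surjective linear map $\Phi:\B(X)\to\B(Y)$ preserves quasi-nilpotent operators if and only if it is injective and, for some scalar $c\neq0$, either \eqref{f1} holds for all $T\in\B_q(X)$, or $X$ and $Y$ are reflexive and \eqref{f2} holds for all $T\in\B_q(X)$. Such a map sends $\B_0(X)$ onto $\B_0(Y)$.
\end{thm}

For matrices, quasi-nilpotency is nilpotency, and the preservers were found by Botta, Pierce and Watkins \cite{BPW}.

On an infinite-dimensional complex Hilbert space $\Hi$, every operator is a finite sum of square-zero operators \cite{PT}, so $\B_0(\Hi)=\B(\Hi)$. An orthonormal basis identifies $\Hi^*$ linearly with $\Hi$, and the Banach space adjoint $T^*$ with the transpose $T^{tr}$. We thus recover the Hilbert space statement of \cite{BFM}.

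\begin{cor}
The linear surjections $\B(\Hi)\to\B(Y)$ preserving quasi-nilpotent operators are exactly the maps $T\mapsto cATA^{-1}$ and $T\mapsto cAT^{tr}A^{-1}$, where $c\ne0$ and $A\in\B(\Hi,Y)$ is bijective.
\end{cor}

\section{Preliminaries and auxiliary results}

For $x\in X$ and $f\in X^*$, the operator $w\mapsto f(w)x$ is denoted by $x\otimes f$. Let $\N_1(X)$ be the set of rank-one nilpotents, that is, of nonzero operators $x\otimes f$ with $f(x)=0$. Let $\F(X)$ be the space of finite-rank operators and $\F_0(X)$ the subspace of those of trace zero. As for matrices, $\F_0(X)$ is spanned by $\N_1(X)$, and a quasi-nilpotent operator of finite rank is nilpotent and lies in $\F_0(X)$.

We use two more elementary facts.
\begin{itemize}
\item[(a)] If $R\in\Q(X)$ and $R^nx\ne0$, then $x,Rx,\dots,R^nx$ are linearly independent. (A dependence would read $p(R)R^jx=0$ with $j\le n$ and $p(0)\neq0$, and $p(R)$ is invertible.)
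\item[(b)] If $S,T$ are linear maps between two vector spaces, $T$ is injective and $Sw\in\C\,Tw$ for every $w$, then $S$ is a scalar multiple of $T$.
\end{itemize}

Our first lemma refines, for $\B(X)$, Zem\'anek's characterization of the radical \cite{Z}. Forcing a fixed vector is the device used in \cite{BS} (see \cite[Lemma 3.2]{BFM}); doing so by a similarity is familiar from applications of Sinclair's density theorem \cite{A}.

\begin{lemma}\label{rigid}
Let $D\in\B(X)$ and $0\ne Q\in\Q(X)$. If $D+SQS^{-1}\in\Q(X)$ for every invertible $S\in\one+\F(X)$, then $D=0$.
\end{lemma}

\begin{proof}
Suppose that $x$ and $Dx$ are linearly independent for some $x$, and choose $u$ with $Qu\neq0$. Both pairs $(u,Qu)$ and $(x,x-Dx)$ are linearly independent, so some automorphism of the span of these four vectors sends the first pair to the second. Extend it by the identity on a closed complement to get an invertible $S\in\one+\F(X)$. Then $(D+SQS^{-1})x=x$, a contradiction. Hence $D=\lambda\one$ by (b), and $D+Q\in\Q(X)$ gives $\lambda=0$.
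\end{proof}

The next theorem is known; see \cite{S,JLL} and \cite[Theorem 3.3]{BFM}. Its proof, by the usual method of maximal subspaces, is given only to keep the note self-contained.

\begin{thm}\label{rankone}
Let $\Phi:\B(X)\to\B(Y)$ be a linear bijection with $\Phi(\N_1(X))=\N_1(Y)$. Then, for some $c\ne0$, either \eqref{f1} holds on $\N_1(X)$, or $X$ and $Y$ are reflexive and \eqref{f2} holds on $\N_1(X)$.
\end{thm}

\begin{proof}
Two rank-one operators have a sum of rank two unless they share their range or their kernel. Hence the maximal linear subspaces contained in $\N_1(X)\cup\{0\}$ are
\[
L_x:=\{x\otimes h:h(x)=0\}\quad(x\ne0),\qquad M_f:=\{w\otimes f:f(w)=0\}\quad(f\ne0),
\]
and $\Phi$ carries them onto the corresponding subspaces of $\B(Y)$. Distinct subspaces of the same type meet only in $0$, so $\Phi(L_x)$ and $\Phi(M_f)$ have opposite types when $f(x)=0$. Since any two functionals have a common nonzero null vector, all the $\Phi(M_f)$ have one type and all the $\Phi(L_x)$ the other. If the $\Phi(L_x)$ have type $L$, put $(U,V):=(Y,Y^*)$ and $u\odot v:=u\otimes v$. Otherwise put $(U,V):=(Y^*,Y)$ and $u\odot v:=v\otimes u$.

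For each $f\neq0$ there are now a vector $v_f\in V$ and an injective linear map $A_f:\ker f\to U$ with $\Phi(x\otimes f)=A_fx\odot v_f$, and the line $\C A_fx$ depends only on $x$. By (b), $A_f$ and $A_g$ are proportional on $\ker f\cap\ker g$. Fix $f_0\ne0$ and rescale each pair $(A_f,v_f)$ so that $A_f=A_{f_0}$ on $\ker f\cap\ker f_0$. Testing on $\ker f\cap\ker g\cap\ker f_0\neq\{0\}$ shows that all the constants of proportionality equal $1$. So the $A_f$ are restrictions of one map $A:X\to U$. With $Bf:=v_f$ and $B0:=0$, we have
\[
\Phi(x\otimes f)=Ax\odot Bf\qquad\text{whenever }f(x)=0.
\]
Any two vectors lie in the kernel of a nonzero functional, and any two functionals vanish at a nonzero vector, so $A$ and $B$ are linear. They are injective, and they are onto because $\Phi(\N_1(X))=\N_1(Y)$.

Write $\langle\cdot,\cdot\rangle$ for the pairing of $U$ and $V$. The functional $x\mapsto\langle Ax,Bf\rangle$ vanishes on $\ker f$, so it is a multiple of $f$. By (b), there is a single scalar $c$, necessarily nonzero, with
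\[
\langle Ax,Bf\rangle=cf(x),\qquad(x\in X,\ f\in X^*).
\]
This identity shows that $A$ and $B$ have closed graphs, so they are bounded. If $U=Y$, it says that $Bf=cfA^{-1}$, which gives \eqref{f1}. If $U=Y^*$, it gives $\Phi(x\otimes f)Bh=c\,h(x)Bf$ for $f(x)=0$ and $h\in X^*$, which is \eqref{f2}. In this case the bijection $c^{-1}B^*A$ is the canonical map $X\to X^{**}$, so $X$ and $Y\cong X^*$ are reflexive.
\end{proof}

We come to the heart of the proof. For $K,R\in\B(X)$, set
\[
\Lambda(K,R):=\{t\in\C:K+tR\in\Q(X)\}.
\]
When $R$ has rank one, this set is small unless it is all of $\C$. This was shown by Tcaciuc \cite[Proposition 2.4]{T}; see also \cite[Lemma 3.4]{BFM}.

\begin{lemma}\label{picard}
Let $N\in\N_1(X)$ and $K\in\B(X)\setminus\Q(X)$. Then $|\Lambda(K,N)|\le2$. If $K$ has finite rank, then $|\Lambda(K,N)|\le1$.
\end{lemma}

\begin{proof}
Write $N=x\otimes f$. We may assume that $Q:=K+t_0N$ is quasi-nilpotent for some $t_0$. The function
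\[
F(z):=zf\bigl((\one-zQ)^{-1}x\bigr)=\sum_{n\ge0}f(Q^nx)z^{n+1}
\]
is entire and vanishes at $0$. Since $\one-u\otimes f$ is invertible exactly when $f(u)\ne1$, the factorization
\[
\one-z(Q+sN)=(\one-zQ)\bigl(\one-sz(\one-zQ)^{-1}x\otimes f\bigr)
\]
shows that $t_0+s\in\Lambda(K,N)$ if and only if $sF$ omits the value $1$. As $0\notin\Lambda(K,N)$, the function $F$ is not identically zero, hence not constant. By Picard's little theorem it omits at most one value. If $K$ has finite rank, then $Q$ is nilpotent, so $F$ is a polynomial and omits no value.
\end{proof}

Cyclic shifts show that these bounds fail in higher rank. Case 1 below adapts the use of roots of unity in \cite[Proposition 3.5]{BFM}. Shifting along a Jordan basis, as in Case 2, is an idea of \v Semrl \cite[Proposition 2.1]{S}, also used in \cite[Proposition 3.6]{BFM}.

\begin{prop}\label{cycle}
Let $k\in\{2,3\}$, and let $R\in\Q(X)$ have rank at least $k$ (possibly infinite). Then there is a finite-rank operator $K\notin\Q(X)$ with $|\Lambda(K,R)|\ge k$.
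\end{prop}

\begin{proof}
\emph{Case 1: $R^6\ne0$.} Take $x$ with $R^6x\ne0$. By (a), there is $f\in X^*$ such that
\[
f(R^2x)=f(R^6x)=1,\qquad f(R^jx)=0\quad(j=0,1,3,4,5).
\]
The functionals $fR^2,fR,f$ are biorthogonal to $x,Rx,R^2x$. If $Z$ is their common kernel, they are therefore the first three coordinates in the decomposition
\[
X=\C x\oplus\C Rx\oplus\C R^2x\oplus Z.
\]
The vector $v:=R^3x$ lies in $Z$, and $g:=fR^3|_Z$ satisfies $g(v)=1$. Since $fR$ and $f$ vanish on $RZ$, the matrix of $R$ is the one on the left below, for some $R_0\in\B(Z)$. We define $K$ by deleting the corner $R_0$:
\[
R=\begin{pmatrix}0&0&0&g\\1&0&0&0\\0&1&0&0\\0&0&v&R_0\end{pmatrix},
\qquad
K:=\begin{pmatrix}0&0&0&g\\1&0&0&0\\0&1&0&0\\0&0&v&0\end{pmatrix}.
\]
Then $K$ has finite rank and acts as the cycle $x\mapsto Rx\mapsto R^2x\mapsto v\mapsto x$, so $K\notin\Q(X)$. If $\omega^4=1$, conjugation by $\diag(\omega,\omega^2,\omega^3,\one_Z)$ multiplies each of the four entries of $K$ by $\omega$ and leaves $R_0$ unchanged. Hence $R+(\omega-1)K$ is similar to $R$, and $(\omega-1)^{-1}\in\Lambda(K,R)$ for $\omega=i,-1,-i$.

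\smallskip
\emph{Case 2: $R^6=0$.} Take $k$ vectors whose images under $R$ are linearly independent. They generate a finite-dimensional $R$-invariant subspace $W$, on which $R$ has rank at least $k$. In a Jordan basis $e_1,\dots,e_d$ of $W$, with $e_{d+1}:=e_1$, we have $Re_j=a_je_{j+1}$, where $a_j\in\{0,1\}$ and at least $k$ of the $a_j$ equal $1$. Let $K$ vanish on a closed complement of $W$, and set
\[
Ke_j:=j\,e_{j+1},\qquad(1\le j\le d).
\]
Then $K^de_1=d!\,e_1$, so $K\notin\Q(X)$. If $a_j=1$, the restriction of $K-jR$ to $W$ is a weighted cyclic shift whose $j$th weight is zero, so it is nilpotent. On $X/W$, the operator $K-jR$ acts as $-jR$, which is nilpotent too. Thus $K-jR$ is nilpotent, and $-j\in\Lambda(K,R)$ for at least $k$ values of $j$.
\end{proof}

\section{Proof of the main theorem}

Let $\Phi:\B(X)\to\B(Y)$ be a linear surjection that preserves quasi-nilpotent operators. By linearity,
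\begin{equation}\label{inv}
\Lambda(\Phi(K),\Phi(R))=\Lambda(K,R),\qquad(K,R\in\B(X)).
\end{equation}

\begin{step}
$\Phi$ is bijective.
\end{step}

If $\Phi(D)=0$, then $D+\Q(X)\subseteq\Q(X)$. Lemma \ref{rigid}, applied with any $Q\in\N_1(X)$, gives $D=0$. Note that $\Phi^{-1}$ satisfies the same hypotheses as $\Phi$.

\begin{step}
$\Phi(\N_1(X))=\N_1(Y)$.
\end{step}

Let $N\in\N_1(X)$ and $R:=\Phi(N)$, a nonzero quasi-nilpotent operator. If $R$ had rank at least $3$, Proposition \ref{cycle} would give $K\notin\Q(Y)$ with $|\Lambda(K,R)|\ge3$. By \eqref{inv}, the operator $\Phi^{-1}(K)$ would then contradict Lemma \ref{picard}. So $R$ has rank at most $2$, and in particular $R\in\F_0(Y)$. Taking spans, and arguing in the same way for $\Phi^{-1}$, we get $\Phi(\F_0(X))=\F_0(Y)$.

If $R$ had rank $2$, Proposition \ref{cycle} would give a finite-rank $K\notin\Q(Y)$ with $|\Lambda(K,R)|\ge2$. For $t\in\Lambda(K,R)$, both $R$ and $K+tR$ lie in $\F_0(Y)$, hence so does $K$. Then $\Phi^{-1}(K)$ has finite rank, and it again contradicts Lemma \ref{picard}. Thus $R\in\N_1(Y)$. The same reasoning for $\Phi^{-1}$ gives the reverse inclusion.

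\begin{step}
$\Phi$ has the form \eqref{f1} or \eqref{f2} on $\B_q(X)$, and $\Phi(\B_0(X))=\B_0(Y)$.
\end{step}

By Theorem \ref{rankone}, $\Phi$ agrees on $\N_1(X)$, hence on $\F_0(X)$, with a map $\Theta$ defined on all of $\B(X)$ by the right-hand side of \eqref{f1} or \eqref{f2}. In the second case $X$ and $Y$ are reflexive, so every operator on $X^*$ is an adjoint. In either case, $\Theta$ is a linear bijection onto $\B(Y)$ that preserves nilpotency and quasi-nilpotency in both directions. Therefore $\Psi:=\Theta^{-1}\Phi$ maps $\Q(X)$ into itself and fixes $\F_0(X)$ pointwise.

Let $0\ne Q\in\Q(X)$, and let $S\in\one+\F(X)$ be invertible. The difference $SQS^{-1}-Q$ is the commutator $[S-\one,QS^{-1}]$, so it lies in $\F_0(X)$ and is fixed by $\Psi$. Consequently,
\[
\bigl(\Psi(Q)-Q\bigr)+SQS^{-1}=\Psi(SQS^{-1})\in\Q(X).
\]
Lemma \ref{rigid} gives $\Psi(Q)=Q$. Hence $\Phi=\Theta$ on $\B_q(X)$, and $\Phi(\B_0(X))=\Theta(\B_0(X))=\B_0(Y)$.

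\begin{step}
The converse.
\end{step}

Suppose that $\Phi$ is injective and agrees on $\B_q(X)$ with a map $\Theta$ as above. Then $\Phi(\Q(X))=\Theta(\Q(X))=\Q(Y)$, and injectivity gives $\Phi^{-1}(\Q(Y))=\Q(X)$. Theorem \ref{main}, and with it Theorem \ref{BFM}, is proved. \qed

\begin{thebibliography}{99}

\bibitem{A} B. Aupetit, \emph{A Primer on Spectral Theory}, Springer, New York, 1991.

\bibitem{AC} Z. Aznay and F. Chabbabi, \emph{$\mathbb R$-linear preservers of nilpotence and quasinilpotence in semisimple Banach algebras}, arXiv:2612.08409 (2026).

\bibitem{BPW} P. Botta, S. Pierce and W. Watkins, \emph{Linear transformations that preserve the nilpotent matrices}, Pacific J. Math. \textbf{104} (1983), 39--46.

\bibitem{BFM} A. Bourhim, A. Fo\v sner and M. Mbekhta, \emph{Surjective linear maps preserving quasi-nilpotent operators}, arXiv:2611.40247 (2026).

\bibitem{BS} M. Bre\v sar and P. \v Semrl, \emph{Linear maps preserving the spectral radius}, J. Funct. Anal. \textbf{142} (1996), 360--368.

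\bibitem{JS} A. A. Jafarian and A. R. Sourour, \emph{Spectrum-preserving linear maps}, J. Funct. Anal. \textbf{66} (1986), 255--261.

\bibitem{JLL} W. Jing, P. Li and S. Lu, \emph{Additive mappings that preserve rank one nilpotent operators}, Linear Algebra Appl. \textbf{367} (2003), 213--224.

\bibitem{K} I. Kaplansky, \emph{Algebraic and Analytic Aspects of Operator Algebras}, CBMS Regional Conference Series in Mathematics 1, Amer. Math. Soc., Providence, 1970.

\bibitem{PT} C. Pearcy and D. Topping, \emph{Sums of small numbers of idempotents}, Michigan Math. J. \textbf{14} (1967), 453--465.

\bibitem{S} P. \v Semrl, \emph{Linear maps that preserve the nilpotent operators}, Acta Sci. Math. (Szeged) \textbf{61} (1995), 523--534.

\bibitem{T} A. Tcaciuc, \emph{On quasinilpotent operators and the invariant subspace problem}, arXiv:1805.03277 (2018).

\bibitem{Z} J. Zem\'anek, \emph{A note on the radical of a Banach algebra}, Manuscripta Math. \textbf{20} (1977), 191--196.

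\end{thebibliography}

\end{document}
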